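\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Katz}{\mathrm{Katz}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{The Index of $\T^{\an}$ inside $\T$ without Galois Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}
Fix a prime $N$, and write $S_k\subset\Z[[q]]$ for the group of cusp forms of weight $k$ on $\Gamma_0(N)$ with integer coefficients. Let $\T$ be the ring of endomorphisms of $S_2$ generated by all the Hecke operators $T_n$, where $T_N=U_N$, and let $\T^{\an}$ be the subring generated by those with $(n,2N)=1$. We give a short proof of the following theorem of Taylor.

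\begin{thm}[{\cite[Theorem 1.1]{Taylor}}]\label{mainthm}
The group $\T/\T^{\an}$ is killed by $2$, and
\[\dim_{\F_2}\T/\T^{\an}=\dim_{\F_2}S_1(\Gamma_0(N),\F_2)^{\Katz}.\]
Thus $[\T:\T^{\an}]=2^c$, where $c$ is the dimension of the space of weight $1$ Katz cusp forms on $\Gamma_0(N)$ over $\F_2$.
\end{thm}

The only earlier proof we know is the one in \cite{Taylor}. It works one maximal ideal at a time, with separate ordinary, Eisenstein and non-ordinary cases. It uses the local shape of modular Galois representations at $2$ and at $N$, a theorem of Carayol, and Mazur's work on the Eisenstein ideal. It then lifts all weight $2$ Katz cusp forms to characteristic $0$, using a theorem of Edixhoven at auxiliary levels and a result on dihedral representations.

Our proof needs no Galois representations, eigenforms or localization. Its inputs are Sturm's bound and the basic geometry of modular curves mod $2$. As in \cite{Taylor}, we dualize and compare weight $2$ forms that are power series in $q^2$ with squares of weight $1$ forms. This comparison rests on work of Katz \cite{Katz77}. It was used by Mestre at Serre's suggestion, and developed by Edixhoven \cite[Section 4 and Appendix A]{Edixhoven} and Wiese \cite{Wiese}. What we contribute are direct arguments for the four remaining steps, Lemmas \ref{dual}, \ref{oddp}, \ref{mod4} and \ref{lift}.

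In Section \ref{prelims} we describe the dual of $\T/\T^{\an}$, disposing of $U_N$ by Sturm's bound at level $4N$. In Section \ref{integrality} we deduce $2\T\subseteq\T^{\an}$ from two polynomial identities. In Section \ref{dimcount} we show that the square of a weight $1$ form lifts to characteristic $0$, by writing down its differential on $X_0(N)$, and this finishes the proof. Section \ref{examples} gives an example and a remark on composite levels.

\section{Preliminaries}\label{prelims}
For $N\leq3$ both sides of Theorem \ref{mainthm} vanish. Indeed $S_2=0$, and if $G$ is a weight $1$ cusp form, then $G^{12}/\Delta$ is a regular function on $X_0(N)_{\F_2}$ that vanishes at the cusps, so $G=0$. (For $N=2$, where the level is not invertible, we read this on the Deligne--Rapoport model, whose special fiber is connected and reduced.) From now on $N\geq5$.

\subsection{The dual of $\T/\T^{\an}$}
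By the Hecke relations, $\T$ is additively spanned by all the $T_n$, and $\T^{\an}$ by those with $(n,2N)=1$. We recall the standard duality.

\begin{lem}\label{duality}
For every $m\geq1$ there is an isomorphism $S_2/mS_2\to\Hom(\T,\Z/m)$ taking $f$ to the map $T_n\mapsto a_n(f)$.
\end{lem}
\begin{proof}
Pair the lattices $\T$ and $S_2$ by $(t,f)\mapsto a_1(tf)$. Since $a_1(T_nf)=a_n(f)$ and $a_1(tT_nf)=a_n(tf)$, the pairing is nondegenerate on both sides. So each $\phi\in\Hom(\T,\Z)$ comes from a unique $f\in S_2\otimes\Q$, and $f\in S_2$ because $a_n(f)=\phi(T_n)$. Hence $S_2\simeq\Hom(\T,\Z)$, and we reduce mod $m$.
\end{proof}

For a prime $p$ and $f\in\Z[[q]]$, let $\ord(f\bmod p)$ be the least $n$ with $p\nmid a_n(f)$.

\begin{thm}[{\cite[Theorem 1]{Sturm}}]\label{sturm}
Let $f\in\Z[[q]]$ be a modular form of weight $k$ on $\Gamma_0(M)$, and let $p$ be any prime. If $f\not\equiv0\pmod p$, then
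\[\ord(f\bmod p)\leq\frac{k}{12}[\SL_2(\Z):\Gamma_0(M)].\]
\end{thm}

Agashe and Stein \cite{AS}, following Merel and Ribet, combine these two statements at level $N$ to find generators of $\T$. At level $4N$ the bound turns out to be just strong enough to remove $U_N$. Put
\[K(m)=\{f\in S_2/mS_2:\ a_n(f)=0\text{ for all odd }n\}.\]

\begin{lem}\label{dual}
The isomorphism of Lemma \ref{duality} identifies $K(m)$ with $\Hom(\T/\T^{\an},\Z/m)$.
\end{lem}
\begin{proof}
Let $f\in S_2$ satisfy $m\mid a_n(f)$ whenever $(n,2N)=1$. We must show that $m$ divides
\[\sum_{n\text{ odd}}a_n(f)q^n=\tfrac12\left(f(\tau)-f(\tau+\tfrac12)\right).\]
This is a weight $2$ cusp form on $\Gamma_0(4N)$, and $m$ divides its coefficients of index less than $N$. Suppose $m$ does not divide them all. Dividing by the gcd of the coefficients, we get a cusp form $h\in\Z[[q]]$ with $N\leq\ord(h\bmod p)<\infty$ for some prime $p\mid m$.

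The cusps of $\Gamma_0(4N)$ have width at most $4N$, so $h^{4N}/\Delta\in\Z[[q]]$ is a modular form of weight $8N-12$. As $\Gamma_0(4N)$ has index $6(N+1)$, Theorem \ref{sturm} gives the contradiction
\[4N^2-1\leq(4N-6)(N+1)=4N^2-2N-6.\qedhere\]
\end{proof}

\subsection{Forms in characteristic $2$}\label{char2}
Let $Y$ be the curve $X_1(N)$ over $\F_2$, in the model classifying pairs $(E,\iota:\mu_N\hookrightarrow E)$. Its quotient by the faithful action of the diamond group $(\Z/N)^\times/\{\pm1\}$ is $X=X_0(N)_{\F_2}$. Both curves are smooth, proper and geometrically connected, with local parameter $q$ at $\infty$. A Katz form of weight $k$ on $\Gamma_0(N)$ is a diamond-invariant section of $\omega^{k}$ on $Y$, and it is a cusp form if it vanishes at the cusps. We use the following standard facts, for which see \cite[Chapters 1--2]{Katz73}, \cite[Section 12.3]{DI} and \cite[Section 12.4]{KM}.
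\begin{enumerate}[(a)]
\item A Katz form is determined by its weight and $q$-expansion. Each $f\in S_k$ reduces to a Katz cusp form of weight $k$ with expansion $f\bmod2$.
\item The Hasse invariant $A$ is a Katz form of weight $1$ with expansion $1$. Its zeros on $Y$ are the supersingular points, and they are simple.
\item The map $f\mapsto f(q)\,dq/q$ takes weight $2$ Katz cusp forms into $H^0(Y,\Omega^1)$, and it identifies $S_2/2S_2$ with $H^0(X,\Omega^1)$.
\end{enumerate}
The first half of (c) is the Kodaira--Spencer isomorphism. The second comes from the good reduction of $X_0(N)$ at $2$: its regular differentials over $\Z_{(2)}$ are $S_2\otimes\Z_{(2)}$ by the $q$-expansion principle (see also \cite[Section 2]{Edixhoven}), and their formation commutes with base change.

The next lemma is a special case of the theorem of \cite{Katz77}.

\begin{lem}\label{root}
Every $f\in K(2)$ is the square of some $G\in S_1(\Gamma_0(N),\F_2)^{\Katz}$.
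\end{lem}
\begin{proof}
The rational function $f/A^2$ on $X$ expands as a series in $q^2$, so its differential is zero. As $\F_2$ is perfect, $f/A^2=u^2$ for some $u\in\F_2(X)$. Then $G=Au$ is an invariant rational section of $\omega$. It is regular and vanishes at the cusps, because $G^2=f$ has these properties.
\end{proof}

\section{$2\T$ lies in $\T^{\an}$}\label{integrality}
This section establishes the first assertion of Theorem \ref{mainthm}.

\begin{lem}\label{doubleT}
The group $\T/\T^{\an}$ is killed by $2$.
\end{lem}

We will examine $K(p)$ for odd primes $p$, and then $K(4)$. Both arguments use the three functions
\begin{equation}\label{xyz}
x=2^kf(2\tau),\qquad y=f\left(\frac{\tau}{2}\right),\qquad z=f\left(\frac{\tau+1}{2}\right)
\end{equation}
attached to a form $f\in S_k$. They are the terms of the Hecke sum $2T_2f=x+y+z$, so the weight $k$ action of $\Gamma_0(N)$ permutes them. Their expansions lie in $\Z[[q^{1/2}]]$. Hence a homogeneous symmetric polynomial in $x,y,z$ of degree $d>0$ with integer coefficients is an element of $S_{dk}$.

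\subsection{Forms mod $p$}
That $\T/\T^{\an}$ has $2$-power order is deduced in \cite{Taylor} from \cite[Lemma, p.~491]{Wiles}, or from Chebotarev's theorem. Sturm's bound also suffices.

\begin{lem}\label{oddp}
If $p$ is an odd prime, possibly equal to $N$, then $K(p)=0$.
\end{lem}
\begin{proof}
Suppose that for some $k>0$ a form $f\in S_k$ reduces mod $p$ to a nonzero series in $q^2$. Then $y\equiv z\pmod p$ in \eqref{xyz}. Summing over cyclic permutations of $x,y,z$, put
\[F=(xyz)^p+\sum_{\mathrm{cyc}}x^p(x^2-yz)\bigl((x^2-y^2)(x^2-z^2)\bigr)^{(p-1)/2}.\]
This is symmetric of degree $3p$, so $F\in S_{3pk}$. Two terms of the sum contain the factor $y^2-z^2$, and therefore
\[F\equiv x^py^{2p}+x^p(x^2-y^2)^p\equiv x^{3p}=\bigl(2^kf(q^2)\bigr)^{3p}\pmod p.\]
So $F$ also reduces to a nonzero series in $q^2$. In passing from $f$ to $F$ we have multiplied the weight by $3p$, and the order mod $p$, which is positive, by $6p$. Repeating this makes the ratio of order to weight arbitrarily large at level $N$, contrary to Theorem \ref{sturm}.
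\end{proof}

\subsection{Forms mod $4$}
\begin{lem}\label{mod4}
If $f\in S_2$ and $4\mid a_n(f)$ for all odd $n$, then $f\in2S_2$.
\end{lem}
\begin{proof}
In \eqref{xyz} we have $x=4v$, $y=g+e$ and $z=g-e$, where
\[v=f(q^2),\qquad g=\sum_na_{2n}(f)q^n,\qquad e=\sum_{n\text{ odd}}a_n(f)q^{n/2}.\]
Thus $T_2f=2v+g$ and $T_2(f^2)=\frac12(x^2+y^2+z^2)=8v^2+g^2+e^2$. Since $4\mid e$, the form
\[h=\tfrac14\left(T_2(f^2)-(T_2f)^2\right)=v^2-gv+(e/2)^2\]
lies in $S_4$ and is congruent to $v^2+gv$ mod $2$.

By Lemma \ref{root}, $f$ reduces to $G^2$ for a weight $1$ cusp form $G$. Over $\F_2$ we have $G(q)^2=G(q^2)$, so $g$ reduces to $G(q)$ and $v$ to $G(q)^4$. Comparing $q$-expansions in weight $8$, we find
\[A^4h=G^8+A^3G^5.\]
Hence $G$ vanishes at every zero of $A$. These zeros are simple, so $G/A$ is a regular function on $Y$. It vanishes at the cusps, so $G=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{doubleT}]
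By Lemmas \ref{dual} and \ref{oddp}, the finitely generated abelian group $\T/\T^{\an}$ has no quotient $\Z/p$ with $p$ odd, so it is a finite $2$-group. By Lemmas \ref{dual} and \ref{mod4}, it has no quotient $\Z/4$.
\end{proof}

\section{The dimension of the quotient}\label{dimcount}
We still need the converse of Lemma \ref{root}. The issue is that $Y\to X$ can be wildly ramified, so a differential with a pole on $X$ may become regular on $Y$; compare \cite[Section II.4]{Mazur}. That all weight $2$ Katz cusp forms lift is proved in \cite[Theorem 5.6]{Edixhoven} for $N\equiv3\bmod4$, and in \cite[Section 4.2]{Taylor} for $N\equiv1\bmod4$. We only have to lift squares, and for these one local computation covers every $N$.

\begin{lem}\label{lift}
If $G\in S_1(\Gamma_0(N),\F_2)^{\Katz}$, then $G^2$ is the reduction of a form in $S_2$.
\end{lem}
\begin{proof}
Since $E_4\equiv E_6\equiv1\pmod2$, the classical identities $j=E_4^3/\Delta$ and $q\,dj/dq=-jE_6/E_4$ reduce to
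\[j=A^{12}/\Delta,\qquad dj/j=dq/q.\]
Let $u=G/A$, a rational function on $X$. The rational differential
\[\xi=u^2\,dj/j\]
on $X$ has expansion $G(q)^2\,dq/q$. By fact (c) of Section \ref{char2}, its pullback to $Y$ is regular, and it is enough to show that $\xi$ is regular on $X$.

At an ordinary point, $u$ is regular and $j$ is a unit. At a cusp, $u$ vanishes and $dj/j$ has at most a simple pole. So let $P\in X(\overline{\F}_2)$ be supersingular, and let $Q=(E,\iota)$ be a point of $Y$ above it, with ramification index $r$. If $r=1$, then $Y\to X$ is \'etale at $Q$, and $\xi$ is regular at $P$ because its pullback is regular at $Q$.

Suppose $r>1$. The stabilizer of $Q$ in $(\Z/N)^\times/\{\pm1\}$ is cyclic of order $r$. If $d$ represents a generator, then $d\iota=\alpha\circ\iota$ for an automorphism $\alpha$ of $E$. An automorphism of an elliptic curve has order $1,2,3,4$ or $6$, so $\alpha^2$ or $\alpha^3$ is $\pm1$. Hence $r$ is $2$ or $3$. As $A$ has a simple zero at $Q$,
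\[r\ord_P(u)=\ord_Q(G/A)\geq-1,\qquad r\ord_P(j)=\ord_Q(A^{12}/\Delta)=12.\]
The first relation shows that $u$ is regular at $P$. The second shows that $\ord_P(j)$ is $6$ or $4$, so $j$ is a square times a unit $w$ at $P$. Then $dj/j=dw/w$ is regular at $P$, and so is $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Squaring is injective and $\F_2$-linear, and $G(q)^2=G(q^2)$. So Lemmas \ref{root} and \ref{lift}, followed by Lemma \ref{dual}, give isomorphisms
\[S_1(\Gamma_0(N),\F_2)^{\Katz}\xrightarrow{\ G\mapsto G^2\ }K(2)\simeq\Hom(\T/\T^{\an},\F_2).\]
By Lemma \ref{doubleT}, $\T/\T^{\an}$ is a finite-dimensional $\F_2$-vector space, so it has the same dimension as its dual.
\end{proof}

\section{Examples}\label{examples}
\subsection{$N=23$}
Here $\T=\Z[T_2]$, with $T_2^2+T_2=1$ and $T_3=-1-2T_2$, so the index is at most $2$. The form
\[\eta(\tau)^2\eta(23\tau)^2=q^2-2q^3-q^4+2q^5+q^6+\ldots\in S_2\]
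is a square in $\Z[[q]]$, so it gives a nonzero element of $K(2)$. The index is therefore $2$, and the reduction of $\eta(\tau)\eta(23\tau)$ spans the weight $1$ Katz cusp forms. The coefficient of $q^3$ is not divisible by $4$, in agreement with Lemma \ref{mod4}.

\subsection{Composite $N$}
The same proof gives Theorem \ref{mainthm} for every odd $N\geq5$, provided that $\T^{\an}$ is replaced by the ring generated by all $T_n$ with $n$ odd. Primality was used only twice. The first use was in Lemma \ref{dual}, which for this ring is immediate from Lemma \ref{duality}. The second was to see that the stabilizer in Lemma \ref{lift} is cyclic. In general that stabilizer is a quotient of the group $H$ of automorphisms of $E$ preserving $\iota(\mu_N)$. Since $\deg(\alpha-1)\leq4<N$ for every automorphism $\alpha$, the group $H$ embeds in $(\Z/N)^\times$. So $H$ is a finite abelian group of units in a division algebra, and is cyclic.

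\end{document}
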